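\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Xu's bound]{A short proof of Xu's integral bound for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Willmore inequality and one integration of the Bochner formula, we give a short proof of Guoyi Xu's asymptotic bound for the weighted integral of scalar curvature on complete non-parabolic $3$-manifolds with non-negative Ricci curvature. The proof needs no monotonicity formula, no sharp asymptotics of the Green function at infinity, and no classification of $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss-Bonnet Theorem determines the total curvature of a closed surface from its topology. For open surfaces an inequality survives: by Cohn-Vossen \cite{CV}, a complete non-compact surface of non-negative curvature has total curvature at most $2\pi$. In search of a version in higher dimensions, Yau \cite[Problem 9]{Yau} raised a problem whose case for the scalar curvature $R$ reads as follows.

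\begin{question}[Yau]\label{ques}
If $(M^n,g)$ is complete with $Rc\geq 0$ and $p\in M^n$, does $r^{2-n}\int_{B_r(p)}R$ stay bounded as $r\to\infty$?
\end{question}

Petrunin \cite{Petrunin} showed that the answer is yes when the sectional curvature is non-negative. In dimension three it is also yes for manifolds with a pole \cite{Zhu,Xu-pole}; see \cite{MW,Deng} for results under pointwise bounds on $R$. Counterexamples to the general statement were recently found by Hao and Zhu \cite{HZ} and by Xu \cite{Xu-collapse}; a fuller account, including independent work of H.~Cheng, is in \cite{Xu-sharp}.

A weighted bound nevertheless holds on every such $3$-manifold which is \textbf{non-parabolic}, that is, which has a positive Green function. Fix $p\in M^3$ and let $G$ be the minimal positive Green function with $\Delta G=-\delta_p$. The function $b$ and the \textbf{asymptotic volume ratio} $\mathrm{V}_M$ are
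\[
b=\frac{1}{4\pi G},\qquad \mathrm{V}_M=\lim_{r\to\infty}\frac{\mathrm{Vol}(B_r(p))}{\frac{4\pi}{3}r^3}.
\]
The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}[Xu \cite{Xu}]\label{thm main}
Let $M^3$ be a complete, non-compact, non-parabolic Riemannian manifold with $Rc\geq 0$. Then
\[
\varlimsup_{r\to\infty}\frac{1}{r}\int_{b\leq r}R\,|\nabla b|\leq 8\pi\big[1-\mathrm{V}_M\big].
\]
\end{theorem}

As in \cite{Xu}, we use the Gauss equation on the level sets of $b$ to split $R$ into an intrinsic term, a mean curvature term and an error term. Xu treats the last two with the monotonicity formulas of Colding and Minicozzi \cite{CM}. He computes the limits of the monotone quantities, separately for $\mathrm{V}_M=0$ and $\mathrm{V}_M>0$, using the sharp asymptotics of $G$ \cite{CM-AJM,LTW}, Colding's sharp gradient estimate \cite{Colding} and an $L^2$ comparison of $\nabla b$ with the gradient of the distance function. For the intrinsic term he uses Liu's classification of $3$-manifolds with $Rc\geq0$ \cite{Liu}. By a further asymptotic analysis of $b$ and its level sets, Chen, Xu and Zhang \cite{CXZ} showed that the limit exists and equality holds when $\mathrm{V}_M>0$.

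Our observation is that none of these limits has to be computed. The Willmore inequality of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}, whose proof by Wang \cite{Wang} takes a few lines, produces $\mathrm{V}_M$ on each level set. The error term then only requires the convergence of one integral, which follows from the divergence theorem on the superlevel sets of $|\nabla\log b|$. The splitting theorem replaces the classification.

The Gauss equation, the Gauss-Bonnet Theorem and the Willmore inequality were combined earlier in the study of Ricci-pinched $3$-manifolds, by Huisken and Koerber \cite{HuK} along inverse mean curvature flow, and by Benatti, Mantegazza, Oronzio and Pluda \cite{BMOP} on level sets of a harmonic function. A relative of the Willmore inequality supplies the volume term in \cite{Xu-sharp}, for non-negative sectional curvature.

\section{An integral estimate for the Green function}

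From now on $M$ is as in Theorem \ref{thm main}. It is connected, but need not be orientable. We write $\rho=d(p,\cdot)$, and we use two classical estimates for $Rc\geq0$. By Varopoulos \cite{Var} and Li-Yau \cite[Theorem 5.2]{LY}, non-parabolicity gives
\begin{equation}\label{LY}
G(x)\leq C\int_{\rho(x)}^\infty\frac{s\,ds}{\mathrm{Vol}(B_s(p))}<\infty \qquad (x\neq p).
\end{equation}
By Cheng-Yau \cite{CY}, a positive harmonic function $h$ on $B_s(x)$ satisfies $|\nabla\log h|(x)\leq C/s$. Taking $h=G$ and $s=\rho(x)$, we have
\begin{equation}\label{CY}
f:=|\nabla\log b|\leq \frac{C}{\rho}\qquad\text{on } M\setminus\{p\}.
\end{equation}

Set $b(p)=0$. By \eqref{LY}, $b\to\infty$ at infinity, so the sets $\{b\leq t\}$ are compact. Since $b/\rho\to1$ at $p$, \eqref{CY} shows that $|\nabla b|$ is bounded on each of them. By Sard's Theorem, almost every $t>0$ is a regular value of $b$, and then $\Sigma_t=\{b=t\}$ is a smooth closed surface.

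On the open set $U=\{x\neq p: f(x)>0\}$, both $f$ and $\vec n=\nabla b/|\nabla b|$ are smooth. Let $\Pi$ be the second fundamental form of the level sets of $b$, with trace $H=\operatorname{div}\vec n$ and trace-free part $\Pi_0$, so that $|\Pi|^2=|\Pi_0|^2+\frac12H^2$. The error term will be controlled by
\[
E=|\Pi_0|^2+Rc(\vec n,\vec n)\geq 0 .
\]

The next lemma is a form of the pointwise computation behind the formulas of \cite{CM}; compare also \cite{BMOP}.

\begin{lemma}\label{lem Bochner}
On $U$ we have $\Delta f\geq fE$.
\end{lemma}

\begin{proof}
Let $u=\log b$. Then $\nabla u=f\vec n$, and $\Delta u=f^2$ because $G$ is harmonic. Moreover $\nabla^2u(\vec n,\cdot)=df$, and $\nabla^2u$ restricts to $f\,\Pi$ on the level sets. Taking the norm and the trace of $\nabla^2u$, we get
\[
|\nabla^2u|^2\geq|\nabla f|^2+f^2|\Pi|^2,\qquad \langle\nabla f,\vec n\rangle=f^2-fH .
\]
The Bochner formula now gives
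\begin{align*}
f\Delta f&=|\nabla^2u|^2-|\nabla f|^2+\langle\nabla u,\nabla f^2\rangle+f^2Rc(\vec n,\vec n)\\
&\geq f^2\Big[|\Pi_0|^2+\tfrac12H^2+2f^2-2fH+Rc(\vec n,\vec n)\Big]\\
&=f^2\Big[E+\tfrac12(H-2f)^2\Big].\qedhere
\end{align*}
\end{proof}

The finiteness in the following proposition can also be deduced from the monotonicity formulas of \cite{CM}. We prove it directly, by discarding the set $\{f<\epsilon\}$. This is a familiar way to avoid critical points (compare \cite{AM}). The point here is that it discards a neighborhood of infinity as well, and that the whole new boundary term has a favorable sign.

\begin{prop}\label{prop finite}
For every regular value $a>0$ of $b$,
\[
\int_a^\infty\frac{dt}{t}\int_{\Sigma_t}E\leq\int_{\Sigma_a}|\nabla f|<\infty .
\]
\end{prop}

\begin{proof}
Let $0<\epsilon<\min_{\Sigma_a}f$ be a regular value of $f|_U$. By \eqref{CY}, the set $D_\epsilon=\{b\geq a,\ f\geq\epsilon\}$ is a compact subset of $U$. Its boundary is the disjoint union of the smooth surfaces $\Sigma_a$ and $\{b>a,\ f=\epsilon\}$. On the second one, the outward normal derivative of $f$ is $-|\nabla f|\leq0$. Hence Lemma \ref{lem Bochner} and the divergence theorem give
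\[
\int_{D_\epsilon}\frac{|\nabla b|}{b}\,E\leq\int_{D_\epsilon}\Delta f\leq\int_{\Sigma_a}|\nabla f| .
\]
By Sard's Theorem we may let $\epsilon\downarrow0$ through regular values. The sets $D_\epsilon$ increase to $U\cap\{b\geq a\}$, so monotone convergence and the coarea formula finish the proof.
\end{proof}

\section{Integral of the scalar curvature by the Willmore inequality}

We begin with the Willmore inequality of \cite{AFM}. The proof below is Wang's \cite{Wang}, and follows the method of Heintze and Karcher \cite{HeK}.

\begin{lemma}\label{lem Willmore}
For every regular value $t>0$ of $b$, we have $\int_{\Sigma_t}H^2\geq16\pi\mathrm{V}_M$.
\end{lemma}

\begin{proof}
Let $\Omega=\{b\leq t\}$, which contains $p$. Every $y\in B_r(p)\setminus\Omega$ has the form $\exp_x(s\vec n)$ with $x\in\Sigma_t$ and $s=d(y,\Omega)<r$. Let $J(x,s)$ be the Jacobian of this normal exponential map. As long as the geodesic minimizes the distance to $\Omega$, the Riccati equation and $Rc\geq0$ give $\partial_s^2\log J\leq-\frac12(\partial_s\log J)^2$, which says that $\sqrt J$ is concave in $s$. Since $J=1$ and $\partial_sJ=H$ at $s=0$, we get $\sqrt J\leq1+\frac12sH(x)$ in this range. Therefore
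\[
\mathrm{Vol}(B_r(p))\leq\mathrm{Vol}(\Omega)+\int_{\Sigma_t}\int_0^r\Big(1+\frac{sH}{2}\Big)^2ds=\frac{r^3}{12}\int_{\Sigma_t}H^2+O(r^2).
\]
Divide by $\frac{4\pi}{3}r^3$ and let $r\to\infty$.
\end{proof}

The first half of the next proof is a known application of the splitting theorem to double covers; compare \cite{SS,CP}.

\begin{lemma}\label{lem connected}
For every regular value $t>0$ of $b$, the surface $\Sigma_t$ is connected.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of $\Sigma_t$. It is closed and two-sided. We claim that $M\setminus\Sigma$ has two components, one of which is bounded. Suppose not. If $\Sigma$ separates $M$, put $\hat M=M$. Otherwise let $\hat M$ be the connected Riemannian double cover obtained by cutting two copies of $M$ along $\Sigma$ and gluing them crosswise. In both cases $\hat M$ is complete with $Rc\geq0$, and removing the compact preimage of $\Sigma$ leaves two unbounded components. By the Cheeger-Gromoll splitting theorem \cite{CG}, such a manifold is isometric to $N\times\mathbb R$ with $N$ compact. Balls of $\hat M$ project onto balls of $M$, so $\mathrm{Vol}(B_s(p))\leq Cs$. This contradicts \eqref{LY}, and proves the claim.

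Thus $\Sigma$ is the boundary of a bounded domain $D$, whose outward normal is everywhere $\vec n$ or everywhere $-\vec n$. Since $\nabla G=-|\nabla G|\,\vec n$ and $\Delta G=-\delta_p$, the divergence theorem shows that $\int_\Sigma|\nabla G|$ is $1$ if $p\in D$, and $0$ if $p\notin D$. This integral is positive, so it equals $1$ for every component $\Sigma$. But the divergence theorem on $\{b\leq t\}$ gives $\int_{\Sigma_t}|\nabla G|=1$. Hence there is exactly one component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $t>0$ be a regular value of $b$, and let $K$ be the Gaussian curvature of $\Sigma_t$. The Gauss equation reads
\[
R=2K-\tfrac12H^2+|\Pi_0|^2+2Rc(\vec n,\vec n)\leq 2K-\tfrac12H^2+2E .
\]
By Lemma \ref{lem connected} and the Gauss-Bonnet Theorem, $\int_{\Sigma_t}K=2\pi\chi(\Sigma_t)\leq4\pi$. Together with Lemma \ref{lem Willmore}, this yields
\begin{equation}\label{level}
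\int_{\Sigma_t}R\leq8\pi\big[1-\mathrm{V}_M\big]+2\int_{\Sigma_t}E .
\end{equation}

Fix a regular value $a>0$ and integrate \eqref{level} over $a\leq t\leq r$. By the coarea formula and $1\leq r/t$,
\[
\int_{b\leq r}R\,|\nabla b|\leq\int_{b\leq a}R\,|\nabla b|+8\pi\big[1-\mathrm{V}_M\big](r-a)+2r\int_a^\infty\frac{dt}{t}\int_{\Sigma_t}E .
\]
The first term on the right is finite and independent of $r$, so
\[
\varlimsup_{r\to\infty}\frac1r\int_{b\leq r}R\,|\nabla b|\leq8\pi\big[1-\mathrm{V}_M\big]+2\int_a^\infty\frac{dt}{t}\int_{\Sigma_t}E .
\]
By Proposition \ref{prop finite}, the last term is the tail of a convergent integral. Letting $a\to\infty$ proves the theorem.
\end{proof}

\end{document}
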